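\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.1cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kb}{\bar{k}}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\mathcal{K}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Descent of toric varieties and spherical embeddings\\ by Gauss's lemma}
\author{Claude}
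\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huruguen proved that a toric variety, or a spherical embedding, descends to a
field $k$ exactly when its (colored) fan is Galois-stable and the conjugates of
each cone generate a quasi-projective fan. We give a simpler proof. The step
which so far required the construction of an ample divisor is replaced by an
explicit map to projective space: a point is sent to its trajectory under a
one-parameter subgroup, written in lowest terms. Gauss's lemma shows that this
map is an immersion.
\end{abstract}

\section*{Introduction}
Toric varieties under a split torus have been described by fans since the work
of Demazure (\cite{De}, see also \cite{Da}). Luna and Vust (\cite{LV}), and then
Knop (\cite{Kn}) in arbitrary characteristic, described spherical embeddings
over an algebraically closed field by colored fans. Huruguen (\cite{Hu},
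Theorems 1.22, 2.23 and 2.26) determined which of these varieties come from a
smaller field. His answer consists of two conditions: $(i)$ the fan is
Galois-stable, and $(ii)$ the conjugates of any one cone, with their faces, form
a quasi-projective fan.

The difficult point is the necessity of $(ii)$. One has to know that, in a
normal $G$-variety, the translates of an affine open subset $U$ have a
quasi-projective union. Huruguen follows Sumihiro (\cite{Su}): the complement
of $U$ is a divisor, its sheaf is linearized on the smooth locus under a finite
covering of $G$, and it is then shown to be invertible and ample. Brion later
gave two other proofs, valid for nonaffine groups too. Both start from the same
divisor and apply the Ramanujam--Samuel theorem. The first (\cite{Br2}) goes on
with a theorem of the square, and the second, more direct one (\cite{Br4}) with
a norm of line bundles. The statement also follows from Benoist's theorem
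(\cite{Be}) that a normal variety has finitely many maximal quasi-projective
open subsets.

In the first part of this paper, we prove it with no divisor and no line bundle
(Proposition \ref{sweep}). It is enough to treat the groups $\Ga$ and $\Gm$.
If $\varphi$ is an immersion of $U$ in $\PP^n$, then
$t\mapsto\varphi(t\cdot x)$ is a rational curve, given by $n+1$ polynomials in
$t$. Their coefficients, as functions of $x$, embed all the translates of $U$ at
once. The only tool is the form of Gauss's lemma which Fatou (\cite{Fa}) used
for rational power series. Taking coefficients is the classical way to linearize
an action on an affine variety; the point here is that it also works for
fractions, once they are reduced. The closest earlier argument that we know is
that of \cite{Br4}, Section 2, where the rationality of a parameter space $W$
enters through the fact that line bundles on $W\times X$ come from $X$.

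In the second part, we deduce Huruguen's classification, treating the toric and
spherical cases together (Theorems \ref{main} and \ref{toric}). We take for
granted Galois descent, and the classification over the larger field, which is
needed to state the result. Condition $(i)$ is handled by transport of
structure, and we claim no novelty for that step. It was also studied by
Elizondo, Lima-Filho, Sottile and Teitler (\cite{El}) for tori, and by Wedhorn
(\cite{We}), who showed that $(i)$ alone classifies embeddings among algebraic
spaces. Moser-Jauslin and Terpereau (\cite{MT}) extended Huruguen's theorem to
almost homogeneous varieties.

The proof is complete at the end of Section \ref{forms}. Section \ref{compl}
translates $(ii)$ into linear inequalities. This translation is quoted in
\cite{Hu} from \cite{Br1}; we include it because the quoted inequalities need a
correction.

\section{Quasi-projective subsets of a normal $G$-variety}\label{qp}
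Varieties are separated, geometrically integral and of finite type over a field.
In this section that field is algebraically closed, of any characteristic, and
points are closed points.

\subsection{Fractions in lowest terms}
The following is Fatou's lemma, for several fractions at a time.

\begin{lemma}\label{gauss}
Let $A$ be an integrally closed domain with fraction field $\ka$, and let
$F_0,\dots,F_n\in\ka[t]$ have no common factor, with $F_0\neq0$. Assume that
$$F_i/F_0=P_i/Q\quad(0\leqslant i\leqslant n),\qquad\text{where }
P_i,Q\in A[t]\text{ and }Q(0)=1.$$
Then $F_0(0)\neq0$, and every $F_i/F_0(0)$ lies in $A[t]$.
\end{lemma}
\begin{proof}
In $\ka[t]$, the polynomial $F_0$ divides every $QF_i$, so it divides $Q$. Thus
$F_0(0)\neq0$, and we may assume that $F_0(0)=1$. Write
$F_0=\prod(1-\alpha_jt)$ with nonzero $\alpha_j$ algebraic over $\ka$. Each
$\alpha_j$ is a root of the monic polynomial $t^{\deg Q}Q(1/t)\in A[t]$. The
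coefficients of $F_0$ are therefore integral over $A$, and lie in $A$. So do
those of $F_i=F_0P_i/Q$, because $Q$ is invertible in $A[[t]]$.
\end{proof}

\subsection{The trajectory map}
\begin{prop}\label{sweep}
Let $G$ be a connected reductive group, $X$ a normal $G$-variety and
$U\subseteq X$ a nonempty quasi-projective open subset. Then $GU$ is
quasi-projective.
\end{prop}
\begin{proof}
We first prove the same statement for an action of $H=\Ga$ or $\Gm$. We view $H$
as an open subset of the affine line with coordinate $t$. Let $\ka$ be the
function field of $X$ and $\varphi:U\to\PP^n$ an immersion. The function field
of $H\times X$ is $\ka(t)$, so there is an equality of rational maps
$$\varphi(t\cdot x)=[F_0:\dots:F_n],\qquad F_i=\sum_{j=0}^d a_{ij}t^j\in\ka[t],$$
where the $F_i$ have no common factor. Define the \emph{trajectory map}
$$\psi=[a_{ij}]:X\dashrightarrow\PP^N,\qquad N+1=(n+1)(d+1).$$
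It is unchanged if all the $F_i$ are divided by one element of $\ka^\times$. For
$s\in H$, let $e_s:\PP^N\dashrightarrow\PP^n$ be the linear projection which
evaluates $n+1$ polynomials at $t=s$.

We claim that $\psi$ is an immersion on $s^{-1}U$. Let $x\in s^{-1}U$, and number
the coordinates so that the $0$-th one does not vanish at $\varphi(s\cdot x)$.
Put $A=\mathcal{O}_{X,x}$, which is integrally closed. The functions $F_i/F_0$
belong to the local ring of $H\times X$ at $(s,x)$, that is, to the localization
of $A[t]$ at $(\mathfrak m_x,t-s)$. Hence $F_i/F_0=P_i/Q$ with $P_i,Q\in A[t]$
and $Q(s)$ a unit of $A$, which we may take to be $1$. Apply Lemma \ref{gauss}
in the variable $t-s$. After dividing the $F_i$ by $F_0(s)$, all the $a_{ij}$
are regular at $x$ and $\sum_ja_{0j}s^j=1$. Thus $\psi$ is defined at $x$, the
projection $e_s$ is defined at $\psi(x)$, and for $y$ near $x$
$$e_s(\psi(y))=\varphi(s\cdot y).$$
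So $e_s\circ\psi$ is an immersion on $s^{-1}U$. The first map of a composite
immersion is an immersion, whence the claim.

Let $Z$ be the closure of the image of $\psi$. By the claim, $\psi$ maps each
$s^{-1}U$ isomorphically onto an open subset $Z_s$ of $Z$. The inverse morphisms
$Z_s\to X$ all represent the rational map $\psi^{-1}$, so they glue, $X$ being
separated. Thus $\psi$ is an isomorphism from $HU$ onto $\bigcup_sZ_s$, and $HU$
is quasi-projective.

We return to $G$. Since $X$ is noetherian, $U$ lies in a maximal
quasi-projective open subset $U'$. By the above, $U'$ is stable under the image
of every homomorphism from $\Ga$ or $\Gm$ to $G$. These images generate $G$,
which is generated by a maximal torus and its root subgroups. So $GU$ is an open
subset of $U'$.
\end{proof}

\begin{rem}
Taking for $U$ an affine neighborhood of a point, one recovers for these groups
Sumihiro's theorem that $X$ is covered by $G$-stable quasi-projective open
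subsets. The device of recognizing an immersion through an evaluation map also
occurs in \cite{Br4}, Section 5, where it serves to construct equivariant
completions.
\end{rem}

\section{Classification of embeddings over an arbitrary field}
Let $K|k$ be a Galois extension with group $\Gamma$, let $G$ be a connected
reductive group over $k$, and let $X_0$ be a $G$-variety over $k$. We work in one
of the two settings of \cite{Hu}:
\begin{itemize}
\item[(T)] $k$ is arbitrary, $G$ is a torus split by the finite extension $K$,
and $X_0$ is a principal homogeneous space under $G$. We put $B=G_K$. By
Hilbert's Theorem 90, $X_{0,K}\simeq G_K$.
\item[(S)] $k$ is perfect, $K=\kb$, the variety $X_{0,K}$ is homogeneous, and a
Borel subgroup $B$ of $G_K$ has an open orbit in it.
\end{itemize}

\begin{defi}
An \emph{embedding} of $X_0$ is a normal $G$-variety containing $X_0$ as a
$G$-stable open subset. Isomorphisms of embeddings are required to be the
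identity on $X_0$. A \emph{$k$-form} of an embedding $X$ of $X_{0,K}$ is an
embedding $Y$ of $X_0$ such that the embeddings $Y_K$ and $X$ are isomorphic.
\end{defi}

In case (S), Huruguen fixes a base point in $X_0(k)$ and asks equivariant maps
to preserve it, which gives the same isomorphisms. We recall the theory over $K$
in Section \ref{recall}, deal with condition $(i)$ in Section \ref{galois}, and
prove the classification in Section \ref{forms}.

\subsection{Recollections on fans and descent}\label{recall}
\begin{notation}
Let $X$ be an embedding of $X_{0,K}$ and $\omega$ one of its finitely many
orbits. We write:
\begin{itemize}
\item $\mx$ for the lattice of $B$-eigenfunctions in $K(X_0)$ modulo constants,
and $V=\operatorname{Hom}(\mx,\mathbb Q)$.
\item $\md$ for the set of colors, that is, of $B$-stable prime divisors of
$X_{0,K}$. We identify them with their closures in $X$.
\item $\rho(D)\in V$ for the restriction to $\mx$ of the valuation $\nu_D$ of a
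prime divisor $D$.
\item $\mb_\omega$ for the set of $B$-stable prime divisors of $X$ containing
$\omega$.
\item $(\cat_\omega,\mf_\omega)$ for the colored cone of $\omega$: the cone
$\cat_\omega$ is spanned by $\rho(\mb_\omega)$, and $\mf_\omega=\mb_\omega\cap\md$.
\item $\me_X$ for the colored fan of $X$, the set of the colored cones of its orbits.
\item $X_\omega$ for the union of the orbits whose closure contains $\omega$. It
is the smallest $G_K$-stable open subset containing $\omega$.
\end{itemize}
\end{notation}

In case (T) there are no colors, $\mx$ is the character lattice, and $\me_X$ is
the usual fan. The variety $X_{\kb}$ is then the toric variety with the same
fan; it is normal, and its orbits are defined over $K$.

\begin{thm}[\cite{Da}; \cite{Kn}, Section 3]\label{lv}
The map $X\mapsto\me_X$ is a bijection from the isomorphism classes of
embeddings of $X_{0,K}$ to the strictly convex colored fans. The colored cones
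of the orbits in $X_\omega$ are the faces of $(\cat_\omega,\mf_\omega)$.
\end{thm}

\begin{defi}
A colored fan is \emph{quasi-projective} if the corresponding embedding is.
\end{defi}

We also use two general facts. First, quasi-projectivity can be tested after any
field extension (\cite{GW}, Proposition 14.55). Second, let $L|k$ be a finite
Galois extension. An $L$-variety with a semi-linear action of $\Gal(L|k)$
descends to $k$ if each Galois orbit lies in an affine open subset, in
particular if the variety is covered by Galois-stable quasi-projective open
subsets. Morphisms commuting with the Galois action descend as well
(\cite{BLR}, Sections 6.1 and 6.2).

\subsection{Galois actions}\label{galois}
An element $\si\in\Gamma$ acts semi-linearly on $G_K$ and on $X_{0,K}$. Choose
$g_\si\in G(K)$ with $\si(B)=g_\si Bg_\si^{-1}$. The automorphism
$\tau=g_\si^{-1}\circ\si$ of the scheme $X_{0,K}$ satisfies
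\begin{equation}\label{twist}
\tau(gx)=\theta(g)\tau(x),\qquad\text{where }
\theta(g)=g_\si^{-1}\si(g)g_\si\text{ and }\theta(B)=B.
\end{equation}
So $\tau$ permutes the colors and the $B$-eigenfunctions. We denote again by
$\si$ the induced automorphisms of $\md$, $\mx$ and $V$. Since $B$ is its own
normalizer and acts trivially on these sets, they do not depend on $g_\si$ and
define actions of $\Gamma$. These are the actions of \cite{Hu}, Section 2.2. In
case (T) we get the usual action on characters, whatever $X_0$ is.

\begin{prop}\label{extend}
Let $X$ be an embedding of $X_{0,K}$. The action of $\Gamma$ extends from
$X_{0,K}$ to $X$ exactly when $\me_X$ is $\Gamma$-stable. The colored cone of
$\si(\omega)$ is then $\si(\cat_\omega,\mf_\omega)$.
\end{prop}
\begin{proof}
Suppose that $\si$ extends to an isomorphism of schemes $\tilde\si:X\to X'$ onto
some embedding $X'$ of $X_{0,K}$. By density, $\tilde\tau=g_\si^{-1}\circ\tilde\si$
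satisfies \eqref{twist}. So it maps $\mb_\omega$ onto $\mb_{\tilde\si(\omega)}$,
and the equality $\nu_{\tilde\tau(D)}(\tau(f))=\nu_D(f)$ says that
$\rho(\tilde\tau(D))=\si(\rho(D))$. The colored cone of $\tilde\si(\omega)$ is
therefore $\si(\cat_\omega,\mf_\omega)$, and $\me_{X'}=\si(\me_X)$. The case
$X'=X$ gives the necessity of the condition and the last assertion.

Conversely, such an $X'$ always exists: take the conjugate of $X$ by the
automorphism $\si$ of $K$. It is an embedding of $X_{0,K}$ because $G$ and $X_0$
are defined over $k$. If $\me_X$ is $\Gamma$-stable, then $X'\simeq X$ by Theorem
\ref{lv}, so each $\si$ extends to an automorphism of $X$. The extensions are
unique, hence form an action.
\end{proof}

\subsection{$k$-forms of embeddings}\label{forms}
\begin{thm}[Huruguen]\label{main}
An embedding $X$ of $X_{0,K}$ has a $k$-form if and only if:
\begin{enumerate}[(i)]
\item $\me_X$ is $\Gamma$-stable;
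\item for each $(\cat,\mf)\in\me_X$, the conjugates $\si(\cat,\mf)$,
$\si\in\Gamma$, and their faces make up a quasi-projective colored fan.
\end{enumerate}
The $k$-form is then unique up to isomorphism.
\end{thm}
\begin{proof}
By Proposition \ref{extend}, condition $(i)$ is necessary. We assume it, so that
$\Gamma$ acts on $X$. By the same proposition and Theorem \ref{lv}, condition
$(ii)$ says that the $\Gamma$-stable open subsets
$$X_{\Gamma\omega}=\bigcup_{\si\in\Gamma}X_{\si(\omega)}$$
are all quasi-projective.

Suppose that $X=Y_K$. Choose an affine open subset $W$ of $Y$ meeting the image
of $\omega$. Then $U=W_K$ is affine and $\Gamma$-stable, so it meets every
$\si(\omega)$. Hence $G_KU$ contains $X_{\Gamma\omega}$, which is
quasi-projective by Proposition \ref{sweep}, applied over $\kb$.

Suppose conversely that $(ii)$ holds. The embedding $X$ and the finitely many
subsets $X_{\Gamma\omega}$ have a model over a finite Galois subextension $L|k$.
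The action of $\Gal(K|L)$ given by this model agrees with ours on $X_{0,K}$,
hence on $X$. So $\Gal(L|k)$ acts semi-linearly on the model, which is covered by
stable quasi-projective open subsets and descends to a variety $Y$ over $k$. The
inclusion of $X_{0,K}$ and, by density, the action of $G_K$ commute with
$\Gamma$, so they descend too. Finally $Y$ is normal because $Y_K$ is. It is a
$k$-form of $X$.

If $Y'$ is another one, the isomorphism of embeddings $Y_K\simeq Y'_K$ commutes
with $\Gamma$ on $X_{0,K}$, hence everywhere, and so it descends.
\end{proof}

For tori, \cite{Hu} states the result without fixing the open orbit. A toric
variety under a torus $T$ is a normal $T$-variety in which a principal
homogeneous space is open, and every equivariant isomorphism is allowed.

\begin{thm}[Huruguen]\label{toric}
Let $T$ be a torus over $k$, split by the finite Galois extension $K$, and let
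$X$ be a toric variety under $T_K$. There is a toric variety $Y$ under $T$ with
$Y_K\simeq X$ if and only if $\me_X$ satisfies $(i)$ and $(ii)$. In that case,
taking the open orbit is a bijection from the isomorphism classes of such $Y$ to
those of principal homogeneous spaces under $T$.
\end{thm}
\begin{proof}
Fix a principal homogeneous space $X_0$ and identify $X_{0,K}$ with the open
orbit of $X$. If $Y$ has open orbit $X_0$, an equivariant isomorphism
$Y_K\simeq X$ restricts on $X_{0,K}$ to the translation by some $a\in T(K)$.
Composing with $a^{-1}$ turns it into an isomorphism of embeddings. So the $Y$
with open orbit $X_0$ are the $k$-forms of Theorem \ref{main}. That theorem gives
the result, as $(i)$ and $(ii)$ do not involve $X_0$.
\end{proof}

\subsection{Complements on condition $(ii)$}\label{compl}
Nothing in this section is used above.

\subsubsection{Reading quasi-projectivity on the fan}
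We work over $\kb$. Let $X$ be an embedding with open $B$-orbit $\Omega$ and
closed orbits $\omega_1,\dots,\omega_r$. Let $\mb$ be the set of its $B$-stable
prime divisors, and put $\mb_i=\mb_{\omega_i}$. The set $\mb_i$ is visible on the
fan: it consists of the colors in $\mf_{\omega_i}$, and of one $G$-stable divisor
for each extremal ray of $\cat_{\omega_i}$ missing $\rho(\mf_{\omega_i})$
(\cite{Kn}, Lemma 2.4). The next statement is a form of Brion's ampleness
criterion (\cite{Br1}, see also \cite{Ti}, Section 17). Its proof uses three
standard facts:
\begin{enumerate}[(a)]
\item $X_i=X\setminus\bigcup_{D\in\mb\setminus\mb_i}D$ is affine and meets
$\omega_i$ (\cite{Kn}, Theorem 2.1).
\item $\Omega$ is a product of affine lines and punctured affine lines, so that
$\kb[\Omega]$ is factorial (Rosenlicht, see \cite{Br3}, Theorem 1).
\item Given a nonzero $f\in\kb[\Omega]$ and a $G$-invariant valuation $\nu$, there
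are $m\geqslant1$ and a $B$-eigenfunction $f'$ with $\nu(f'/f^m)=0$ and
$\nu_D(f'/f^m)\geqslant0$ for all $D\in\mb$ (\cite{Kn}, Corollary 1.7).
\end{enumerate}

\begin{prop}\label{numerical}
The fan $\me_X$ is quasi-projective if and only if there are linear forms
$l_1,\dots,l_r$ on $V$ such that, for all $i,j$ and all $D\in\mb_i$,
$$l_i(\rho(D))\geqslant l_j(\rho(D)),\quad\text{with equality exactly when }D\in\mb_j.$$
\end{prop}
\begin{proof}
Given such forms, multiply them by a common positive integer so that each $-l_i$
is the class of an eigenfunction $f_i$. Then $f_j/f_i$ is regular on $X_i$, with
nonvanishing locus $X_i\cap X_j$. So $[f_1:\dots:f_r]$ is a morphism from
$U=\bigcup X_i$ to $\PP^{r-1}$, and the preimage of the $j$-th standard chart is
$X_j$. By (a) this morphism is affine, so $U$ is quasi-projective. So is $X=GU$,
by Proposition \ref{sweep}.

Conversely, let $X$ be immersed in a projective space. For each $i$, some
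homogeneous polynomial vanishes on $X\setminus X_i$ but not identically on
$\omega_i$. Taking powers and using a Veronese map, we may assume that these are
the first $r$ coordinates. By (b), the immersion can be written
$[f_1:\dots:f_N]$ with $f_j\in\kb[\Omega]$ having no common factor. For
$D\in\mb$ put $n_D=\min_j\nu_D(f_j)$. For $i\leqslant r$ we then have
$\nu_D(f_i)\geqslant n_D$, with equality exactly when $D\in\mb_i$.

Let $\nu$ be a $G$-invariant valuation with center $\overline{\omega_i}$ (the
trivial one if $\omega_i$ is open, and otherwise one obtained from the normalized
blow-up of $\overline{\omega_i}$). Apply (c) to $f_i$ and put $u=f'/f_i^m$. A
polar divisor of $u$ meets $\Omega$ and is a zero of $f_i$. The $f_j$ having no
common factor, the $i$-th coordinate vanishes on it, so it does not contain
$\omega_i$. Thus $u$ is regular at the generic point of $\omega_i$, and is a unit
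there since $\nu(u)=0$. Hence $\nu_D(u)=0$ for $D\in\mb_i$. Let $-l_i$ be the
class of $f'$ divided by $m$. For every $D\in\mb$ we get
$$-l_i(\rho(D))=\nu_D(f_i)+\nu_D(u)/m\geqslant n_D,$$
with equality exactly when $D\in\mb_i$. The required inequalities follow.
\end{proof}

\subsubsection{A threefold with no $\mathbb R$-form}
Proposition 2.10 of \cite{Hu}, read on maximal cones, asks less. It requires the
forms to agree on the intersections of the cones, and each form to exceed the
others at the invariant valuations interior to its own cone. This does not
suffice.

Take $k=\mathbb R$, $G=SL_2\times SO_2$ and $X_0=SL_2/SO_2\times SO_2$. Then
$$X_0(\mathbb C)=\{(a,b,z)\in\PP^1\times\PP^1\times\mathbb C^\times,\ a\neq b\},
\qquad\si(a,b,z)=(\bar b,\bar a,1/\bar z).$$
Let $B$ be the stabilizer of $\infty$. The eigenfunctions $1/(a-b)$ and $z$ give
coordinates $(x,y)$ on $V$, in which the invariant valuations form the half-plane
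$x\leqslant0$. The colors $D_+=\{a=\infty\}$ and $D_-=\{b=\infty\}$ both map to
$(1,0)$. Conjugation exchanges them and changes the sign of $y$. So the colored
fan with maximal cones
$$\big(\operatorname{Cone}((1,0),(-1,\pm1)),\{D_\pm\}\big)$$
is $\Gamma$-stable, and the forms $\pm y$ satisfy the weaker conditions. But
Proposition \ref{numerical} requires both $l_+(1,0)>l_-(1,0)$ and
$l_-(1,0)>l_+(1,0)$. The fan is not quasi-projective, and by Theorem \ref{main}
the embedding has no $\mathbb R$-form.

\begin{rem}
The proofs of Theorems 1.22 and 2.26 in \cite{Hu} use $(ii)$ only as the
quasi-projectivity of the varieties $X_{\Gamma\omega}$. That is the meaning it
has in Theorem \ref{main}, and this example does not affect them.
\end{rem}

\end{document}
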